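\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\par\smallskip\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\par\medskip}

\def\eps{\varepsilon}
\def\om{\omega}
\def\vol{\mathrm{vol}}
\def\Scal{\mathrm{Scal}}
\def\Ric{\mathrm{Ric}}
\def\Hel{\mathrm{Hel}}
\def\B{\mathbb{B}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\PP{\mathcal{P}}

\title{Hellinger Distance and Brownian Motion Pinned to a Submanifold at Discrete Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a closed submanifold of a Riemannian manifold $M$. Condition Brownian motion on $M$ to lie in $L$ at the times of a partition of $[0,1]$. Smolyanov, v.~Weizs\"acker and Wittich proved that, as the mesh tends to zero, the conditional law converges to Wiener measure on $L$ weighted by a curvature potential. We give a short proof which needs neither Chernoff's theorem, nor tightness criteria, nor large deviations. The heat kernel of $M$, restricted to $L$ and normalized, is within Hellinger distance $O(t)$ of the heat kernel of $L$, and along a Markov chain only the squares of these distances accumulate. At the partition times this even gives convergence in total variation, with a rate. We also correct a sign in the original statement of the density.
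\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

This paper gives a new proof of the main result of Smolyanov, v.~Weizs\"acker and Wittich \cite{SWW}, which concerns Brownian motion on a manifold $M$ that is forced to return to a submanifold $L$ at the times of a fine partition $\PP$. In \cite{SWW} the finite dimensional marginals of the limit are identified by a nonuniform version of Chernoff's theorem. Tightness is proved in the Skorokhod space by martingale criteria and carried over to continuous paths by a large deviation estimate for Brownian bridges. The density comes from a fourth order comparison of the distance functions of $L$ and $M$. Later work on discrete time approximations, such as \cite{BP08} and \cite{MMRS}, also rests on Chernoff's theorem.

We compare instead the joint densities at {\em all} partition times with those of Brownian motion on $L$. Products of kernels were compared directly by B\"ar \cite{Baer}, whose telescoping argument requires an error $O(t^\beta)$, $\beta>1$, for a time step of length $t$. Our error is only $O(t)$, and such errors add up to $O(1)$. In the Hellinger distance, however, it is their squares that add up, and these sum to at most a constant times the mesh. This principle, recalled in section \ref{hellinger}, goes back to Kakutani \cite{Kak}. Comparing a Markov chain with a sampled diffusion in total variation is familiar in statistics, see e.g.\ \cite{KMW}. We have not found it applied to the present problem.

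Section \ref{short} treats a single time step. As in \cite{SWW}, the analytic input is the Minakshisundaram--Pleijel expansion, and the potential is read off from the total mass of the restricted heat kernel. We write $L$ as a graph over its tangent space, as is customary for $M=\R^m$ (cf.\ \cite{CL}). Then the second order expansion of the metric suffices.

Between the partition times it only remains to see that the paths do not move far. This follows in section \ref{bridges} from the strong Markov property. Section \ref{limit} combines these facts.

To state the result, let $H$ be the second fundamental form of $L$ and $R$ the curvature tensor of $M$, with the sign for which $\langle R(X,Y)Y,X\rangle\ge0$ on a sphere. For an orthonormal base $(e_a)$ of $T_xL$ put
$$
\tau=\sum_a H(e_a,e_a),\qquad
\overline R_{M/L}=\sum_{a,b}\langle R(e_a,e_b)e_b,e_a\rangle,\qquad
\overline\Ric_{M/L}=\sum_a\Ric_M(e_a,e_a).
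$$
Thus $\tau$ is the tension field of the embedding. Define a smooth function on $L$ by
\begin{equation}\label{D}
D=-\frac14\Scal_L+\frac18|\tau|^2+\frac1{12}\left(\overline R_{M/L}+\overline\Ric_{M/L}+\Scal_M\right).
\end{equation}
The Wiener measures of $M$ and $L$ with starting point $x$ are denoted by $\W^x_M$ and $\W^x_L$.

\begin{Theorem}\label{main}
Let $L$ be a smooth compact submanifold without boundary of a Riemannian manifold $M$, let $x\in L$ and $L(\eps)=\{y\in M: d_M(y,L)<\eps\}$. For every partition $\PP=\{0=t_0<\dots<t_r=1\}$ the weak limit
\begin{equation}\label{inner}
\mu^x_\PP=\lim_{\eps\to0}\W^x_M\big(\,\cdot\;\big|\;\om(t_i)\in L(\eps)\text{ for all }t_i\in\PP\big)
\end{equation}
exists over $C_M[0,1]$. As the mesh $|\PP|$ tends to $0$, the measures $\mu^x_\PP$ converge weakly over $C_M[0,1]$ to the probability measure $\mu^x_L$ given by
\begin{equation}\label{density}
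\frac{d\mu^x_L}{d\W^x_L}(\om)=c\,\exp\left(\int_0^1D(\om(s))\,ds\right),
\end{equation}
$c$ being the normalizing constant. Moreover, the laws of $(\om(t_1),\dots,\om(t_r))$ under $\mu^x_\PP$ and under $\mu^x_L$ differ by at most $C|\PP|^{1/2}$ in total variation, where $C$ depends only on $L$ and $M$.
\end{Theorem}

\noindent{\bf Remarks.} 1. Apart from the additional last sentence and one sign, this is Theorem 1 of \cite{SWW}. In the arXiv version of that paper the density is printed with $-D$ in place of $D$. This is a slip: the expansion in its section 5.5, inserted into the density formula of its section 6.1, gives (\ref{density}). The sign matters. For a plane curve of curvature $\kappa$ we have $D=\kappa^2/8$, and the two signs give different measures as soon as $\kappa^2$ is not constant. An elementary check of the sign follows Proposition \ref{onestep}.

2. Brownian motion conditioned to stay in $L(\eps)$ at all times is studied in \cite{SSWW} and \cite{Sid} for $M=\R^m$, and in \cite{NW} and \cite{Wit} for curved $M$. We use no result of these papers or of \cite{SWW}.

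\section{The Hellinger Distance}\label{hellinger}

\begin{Definition}
The {\bf Hellinger distance} of two nonnegative integrable functions on a $\sigma$-finite measure space $E$ is $\Hel(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$.
\end{Definition}

For probability densities we have
\begin{equation}\label{helfacts}
\int\sqrt{fg}=1-\tfrac12\Hel(f,g)^2,\qquad \|f-g\|_{L^1}\le2\,\Hel(f,g).
\end{equation}
The inequality is Cauchy--Schwarz applied to $f-g=(\sqrt f-\sqrt g)(\sqrt f+\sqrt g)$. For Markov chains Kakutani's argument takes the following well known form.

\begin{Proposition}\label{product}
Let $f_i,g_i$, $1\le i\le r$, be transition probability densities on $E$ such that $\Hel(f_i(y,\cdot),g_i(y,\cdot))\le\alpha_i$ for all $y\in E$. Fix $y_0\in E$. Then the densities $f=\prod_if_i(y_{i-1},y_i)$ and $g=\prod_ig_i(y_{i-1},y_i)$ on $E^r$ satisfy
$$
\|f-g\|_{L^1}\le2\Big(\sum_i\alpha_i^2\Big)^{1/2}.
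$$
\end{Proposition}

\begin{Proof}
We may assume that all $\alpha_i\le1$. Integrating over $y_r,\dots,y_1$ in this order gives
$$
\int\sqrt{fg}\ \ge\ \prod_i\big(1-\tfrac12\alpha_i^2\big)\ \ge\ 1-\tfrac12\sum_i\alpha_i^2 .
$$
Now apply (\ref{helfacts}).
\end{Proof}

Our expansions will contain both a relative and an absolute error. The next lemma handles them together, so that we need no lower bounds for heat kernels.

\begin{Lemma}\label{errors}
If $f,g,\alpha,\beta\ge0$ are numbers with $|f-g|\le g\alpha+\beta$, then $(\sqrt f-\sqrt g)^2\le4g\alpha^2+2\beta$.
\end{Lemma}

\begin{Proof}
If $g\alpha\le\beta$, use $(\sqrt f-\sqrt g)^2\le|f-g|\le2\beta$. Otherwise $g>0$ and $(\sqrt f-\sqrt g)^2\le(f-g)^2/g\le4g\alpha^2$.
\end{Proof}

\section{Short Time Asymptotics}\label{short}

{\bf General Assumption.} From now on $L\subset M$ are as in Theorem \ref{main}, of dimensions $l$ and $m$. Passing to the component of the starting point, we take $M$ connected. We do not assume that $M$ is complete or that $L$ is connected. If Brownian motion on $M$ can explode, $\W^x_M$ denotes its law restricted to survival up to time $1$. The condition in (\ref{inner}) entails survival anyway.

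\smallskip\noindent
{\bf Notation.} For a Riemannian manifold $N$ let $p^N_t$ be the minimal heat kernel of $\frac12\Delta_N$. It is smooth, symmetric, positive on each component, and has total mass at most $1$. Integrals over manifolds refer to the Riemannian volume. Throughout, $0<t\le1$.

\subsection{The Heat Kernel}

We quote the local construction of Minakshisundaram and Pleijel \cite{MP}, see also \cite[Theorem 2.26]{BGV} and \cite{Roe}. Let $n=\dim N$ and $G_t(x,y)=(2\pi t)^{-n/2}e^{-d_N(x,y)^2/2t}$. Near the diagonal of $N\times N$ there are smooth functions $a_0,a_1,\dots$ with
$$
a_0(x,\exp_xv)=1+\tfrac1{12}\Ric_N(v,v)+O(|v|^3),\qquad a_1(x,x)=\tfrac1{12}\Scal_N(x),
$$
such that for every $k$
\begin{equation}\label{parametrix}
\big(\partial_t-\tfrac12\Delta_y\big)\Big(G_t\sum_{j\le k}t^ja_j\Big)=-\tfrac12\,t^k\,G_t\,\Delta_ya_k .
\end{equation}
The following consequence is classical. We repeat the usual Duhamel argument (cf.\ \cite{Baer}) to show that it needs no global hypothesis.

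\begin{Proposition}\label{heat}
Let $K\subset N$ be compact. Then, uniformly in $x\in K$:
\begin{itemize}
\item[(i)] For every $\delta>0$, $\ \sup\{p^N_t(x,y):y\in N,\ d_N(x,y)\ge\delta\}=O(t^2)$.
\item[(ii)] There is $\delta_0>0$ such that for $y=\exp_xv$, $|v|\le\delta_0$,
$$
p^N_t(x,y)=\frac{e^{-|v|^2/2t}}{(2\pi t)^{n/2}}\Big(1+\frac{\Ric_N(v,v)+t\,\Scal_N(x)}{12}+O(|v|^3+t^{3/2})\Big)+O(t^2).
$$
\end{itemize}
\end{Proposition}

\begin{Proof}
Let $3\delta_0$ be smaller than the injectivity radius at all points of $K$, and so small that the $a_j(x,y)$ are defined for $x\in K$, $d_N(x,y)<3\delta_0$. Choose a smooth $\chi$ with $\chi=1$ on $[0,\delta_0]$ and $\chi=0$ on $[2\delta_0,\infty)$. Put
$$
\Phi_t(y)=\chi(d_N(x,y))\,G_t(x,y)\sum_{j\le n+1}t^ja_j(x,y),\qquad \Psi_t=(\partial_t-\tfrac12\Delta)\Phi_t .
$$
By (\ref{parametrix}), $\sup|\Psi_t|=O(t)$, the terms with derivatives of $\chi$ being exponentially small. The $\Phi_s$ are supported in a fixed compact set and tend to the point mass at $x$ as $s\to0$. Hence, differentiating $s\mapsto\int p^N_{t-s}(y,z)\Phi_s(z)\,dz$ and integrating by parts, we obtain
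$$
\Phi_t(y)-p^N_t(x,y)=\int_0^t\!\int_Np^N_{t-s}(y,z)\Psi_s(z)\,dz\,ds=O(t^2)
$$
uniformly in $x\in K$ and $y\in N$. Both assertions are evident for $\Phi_t$.
\end{Proof}

\subsection{Restriction to the Submanifold}

For $x,y\in L$ let
$$
q_t(x,y)=(2\pi t)^{(m-l)/2}\,p^M_t(x,y),\qquad b_t(x)=\int_Lq_t(x,y)\,dy .
$$
All the geometry that we need is in the next statement. Part (i) is contained in \cite[section 5.5]{SWW}, with a different proof. Part (ii) takes the place of Chernoff's theorem.

\begin{Proposition}\label{onestep}
Uniformly in $x\in L$,
\begin{itemize}
\item[(i)] $b_t(x)=\exp\big(tD(x)+O(t^{3/2})\big)$,
\item[(ii)] $\Hel\big(q_t(x,\cdot)/b_t(x),\,p^L_t(x,\cdot)\big)=O(t)$.
\end{itemize}
\end{Proposition}

\begin{Proof}
1. In normal coordinates of $M$ at $x$ the metric at the point $v$ is
$$
g^M_v(\xi,\xi')=\langle\xi,\xi'\rangle-\tfrac13\langle R(\xi,v)v,\xi'\rangle+O(|v|^3).
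$$
The Christoffel symbols vanish at the origin, so near $x$ the submanifold is a graph
$$
y(u)=\exp^M_x(u+w(u)),\quad u\in T_xL,\ |u|<\rho,\qquad w(u)=\tfrac12H(u,u)+O(|u|^3),\quad w(u)\perp T_xL .
$$
Since $L$ is compact and embedded, $\rho$ and all constants can be chosen independently of $x$, and the points of $L$ outside this patch satisfy $d_L(x,\cdot)\ge d_M(x,\cdot)\ge\delta$ for a fixed $\delta>0$. By Proposition \ref{heat}(i), both $q_t(x,\cdot)$ and $p^L_t(x,\cdot)$ are $O(t^2)$ there. We take $\rho$ so small that Proposition \ref{heat}(ii) applies on the patch, for $M$ and for $L$.

In the coordinates $u$ the metric of $L$ is
\begin{equation}\label{metric}
g_{ab}(u)=\delta_{ab}+\langle H(u,e_a),H(u,e_b)\rangle-\tfrac13\langle R(e_a,u)u,e_b\rangle+O(|u|^3).
\end{equation}
Let $J=\sqrt{\det g}$ and $\gamma_t(u)=(2\pi t)^{-l/2}e^{-|u|^2/2t}$. Write $u=\sqrt t\,z$, and let $O^*(t^\alpha)$ denote any quantity bounded by $t^\alpha$ times a fixed polynomial in $|z|$.

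2. For $v=u+w(u)$ we have $|v|^2=|u|^2+|w(u)|^2$ and $v=u+O(|u|^2)$. The inequality $|e^{-s}-1+s|\le s^2$ for $s\ge0$ and (\ref{metric}) give
\begin{align*}
e^{-|w(u)|^2/2t}&=1-\tfrac t8|H(z,z)|^2+O^*(t^{3/2}),\\
J(u)&=1+t\sum_a\Big(\tfrac12|H(z,e_a)|^2-\tfrac16\langle R(e_a,z)z,e_a\rangle\Big)+O^*(t^{3/2}).
\end{align*}
Therefore Proposition \ref{heat}(ii) for $M$ yields
\begin{equation}\label{qexp}
q_t(x,y(u))\,J(u)=\gamma_t(u)\big(1+t\psi(z)+O^*(t^{3/2})\big)+O(t^2),
\end{equation}
where
$$
\psi(z)=-\tfrac18|H(z,z)|^2+\sum_a\Big(\tfrac12|H(z,e_a)|^2-\tfrac16\langle R(e_a,z)z,e_a\rangle\Big)+\tfrac1{12}\big(\Ric_M(z,z)+\Scal_M\big).
$$
Integrating, $b_t(x)=1+t\,\E\psi(Z)+O(t^{3/2})$ for a standard Gaussian vector $Z$ in $T_xL$. Put $|H|^2=\sum_{a,b}|H(e_a,e_b)|^2$. From $\E Z_aZ_bZ_cZ_d=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$ we get $\E|H(Z,Z)|^2=|\tau|^2+2|H|^2$, hence
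$$
\E\psi(Z)=-\tfrac18|\tau|^2+\tfrac14|H|^2-\tfrac16\overline R_{M/L}+\tfrac1{12}\big(\overline\Ric_{M/L}+\Scal_M\big).
$$
By the Gauss equation $|H|^2=|\tau|^2+\overline R_{M/L}-\Scal_L$, this equals $D(x)$. As $b_t(x)$ is positive and continuous, (i) follows.

3. Comparing with $d_M$ on one side and with the length of the curve $s\mapsto y(su)$ on the other, we see from (\ref{metric}) that
$$
|u|\le d_L(x,y(u))\le|u|+C|u|^3 .
$$
Thus $0\le(d_L^2-|u|^2)/2t=O^*(t)$, and Proposition \ref{heat}(ii) for $L$ yields
\begin{equation}\label{pexp}
p^L_t(x,y(u))\,J(u)=\gamma_t(u)\big(1+O^*(t)\big)+O(t^2).
\end{equation}
By Lemma \ref{errors}, the left sides of (\ref{qexp}) and (\ref{pexp}) both have Hellinger distance $O(t)$ from $\gamma_t$ on $\{|u|<\rho\}$. The complement of the patch contributes $O(t^2)$ to the squared distance, so $\Hel(q_t(x,\cdot),p^L_t(x,\cdot))=O(t)$. Finally, dividing $q_t(x,\cdot)$ by $b_t(x)$ moves it by the Hellinger distance $|1-\sqrt{b_t(x)}|=O(t)$.
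\end{Proof}

\noindent{\bf Remark.} For the unit circle in the plane,
$$
b_t=(2\pi t)^{-1/2}\int_{-\pi}^{\pi}e^{-(1-\cos s)/t}\,ds=1+\frac t8+O(t^2),
$$
in agreement with the sign in (\ref{D}). The mass exceeds $1$ because chords are shorter than arcs.

\section{Brownian Bridges}\label{bridges}

In this section $p=p^M$ and $d=d_M$. For $z,y\in M$ let $\B^{z,y}_t$ be the unnormalized Brownian bridge measure on $C_M[0,t]$. It is carried by the paths from $z$ to $y$, and its marginal at times $0<s_1<\dots<s_j<t$ has the density $p_{s_1}(z,y_1)\,p_{s_2-s_1}(y_1,y_2)\cdots p_{t-s_j}(y_j,y)$. It exists on every Riemannian manifold, see \cite{BP11}. The marginals show that its total mass is $p_t(z,y)$, that time reversal maps it to $\B^{y,z}_t$, and that on $[0,s]$, $s<t$, it has the density $p_{t-s}(\om(s),y)$ with respect to Brownian motion started at $z$. This density is read as $0$ after an explosion.

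\subsection{Excursions}

\begin{Lemma}\label{excursion}
Let $K\subset M$ be compact and $\delta>0$. There is a constant $C_\delta$ such that for all $z\in M$, $y\in K$ and $0<\eta\le t\le1$
$$
\B^{z,y}_t\Big\{\max_{t-\eta\le s\le t}d(\om(s),y)\ge\delta\Big\}\le C_\delta\,\eta^2 .
$$
\end{Lemma}

\begin{Proof}
Let $\sigma$ be the first time $\ge t-\eta$ at which the distance of the path from $y$ is at least $\delta$. The bridge ends at $y$, so the event in question is $\{\sigma<t\}$. For $s<t$, the strong Markov property of Brownian motion and Proposition \ref{heat}(i) give
$$
\B^{z,y}_t\{\sigma\le s\}=\E^z\big[1_{\{\sigma\le s\}}\,p_{t-s}(\om(s),y)\big]=\E^z\big[1_{\{\sigma\le s\}}\,p_{t-\sigma}(\om(\sigma),y)\big]\le C_\delta\,\eta^2 .
$$
Let $s\uparrow t$.
\end{Proof}

\subsection{From Marginals to Path Measures}

Let $d_\infty$ be the uniform distance of paths. Call $F:C_M[0,t]\to[-1,1]$ a {\em test function} if it is $1$-Lipschitz for $d_\infty$. Finite measures converge weakly if and only if the integrals of all test functions converge (\cite{Dud}, section 11.3). We write $\nu|_T$ for the image of a measure $\nu$ under $\om\mapsto\om|_T$, and $\|\cdot\|$ for the total variation norm.

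\begin{Lemma}\label{compare}
Let $T\subset[0,t]$ be closed, let $\theta:[0,t]\to T$ be any map, and put $e_\theta(\om)=\min\{2,d_\infty(\om,\om\circ\theta)\}$. For finite measures $\nu,\nu'$ on $C_M[0,t]$ and every test function $F$,
$$
\Big|\int F\,d\nu-\int F\,d\nu'\Big|\le\big\|\nu|_T-\nu'|_T\big\|+\int e_\theta\,d(\nu+\nu').
$$
\end{Lemma}

\begin{Proof}
The formula $F(\varphi)=\min\{1,\inf_\om(F(\om)+d_\infty(\om,\varphi))\}$ extends $F$ to all bounded maps $\varphi:[0,t]\to M$, with the same bound and Lipschitz constant. Then $F(\om\circ\theta)$ is a continuous function of $\om|_T$, is bounded by $1$, and differs from $F(\om)$ by at most $e_\theta(\om)$.
\end{Proof}

The first application is needed only for the limit $\eps\to0$. For bridges of Feller processes such a statement is proved in \cite{CU}.

\begin{Lemma}\label{continuity}
The map $(z,y)\mapsto\B^{z,y}_t$ is weakly continuous on $M\times M$.
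\end{Lemma}

\begin{Proof}
Let $(z_n,y_n)\to(z,y)$ and let $K$ be a compact set containing all these points. Let $0<\eta<t/2$, $T=[\eta,t-\eta]$, and let $\theta(s)$ be the point of $T$ nearest to $s$. With respect to Brownian motion started at time $\eta$ from the measure $\vol_M$, the marginal $\B^{z,y}_t|_T$ has the density $p_\eta(z,\om(\eta))\,p_\eta(\om(t-\eta),y)$. This density and its integral $p_t(z,y)$ are continuous in $(z,y)$. By Scheff\'e's lemma the marginals on $T$ converge in total variation.

By Lemma \ref{excursion} and time reversal, each of our bridges gives mass at most $2C_\delta\eta^2$ to $\{e_\theta>2\delta\}$. Hence for a test function $F$, by Lemma \ref{compare},
$$
\limsup_{n\to\infty}\Big|\int F\,d\B^{z_n,y_n}_t-\int F\,d\B^{z,y}_t\Big|\le4\delta\,p_t(z,y)+8C_\delta\eta^2 .
$$
Let $\eta\to0$ and then $\delta\to0$.
\end{Proof}

\section{Proof of Theorem \ref{main}}\label{limit}

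\subsection{The Conditional Law for a Fixed Partition}

Put $h_i=t_i-t_{i-1}$ and $y_0=x$. For $y=(y_1,\dots,y_r)\in M^r$ let $\B^y_\PP$ be the image of $\bigotimes_i\B^{y_{i-1},y_i}_{h_i}$ under concatenation of paths. Concatenation is continuous on the closed set of matching tuples of paths. So by Lemma \ref{continuity}, $y\mapsto\B^y_\PP(F):=\int F\,d\B^y_\PP$ is continuous for every bounded continuous $F$ on $C_M[0,1]$. Comparing finite dimensional marginals we see that $\W^x_M=\int_{M^r}\B^y_\PP\,dy$.

For small $\eps$ the normal exponential map identifies the $\eps$-disc bundle of $L$ with $L(\eps)$, and its Jacobian is $1+O(\eps)$. Hence the volume measure of $L(\eps)$, divided by the volume of the $\eps$-ball in $\R^{m-l}$, converges weakly to $\vol_L$, with supports in a fixed compact set. Therefore (cf.\ \cite[section 6.2]{SWW}, and \cite{Tho} for $r=1$)
$$
\W^x_M\big(F\;\big|\;\om(t_i)\in L(\eps)\text{ for all }i\big)
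=\frac{\int_{L(\eps)^r}\B^y_\PP(F)\,dy}{\int_{L(\eps)^r}\B^y_\PP(1)\,dy}
\ \longrightarrow\ \frac{\int_{L^r}\B^y_\PP(F)\,dy}{\int_{L^r}\B^y_\PP(1)\,dy}
$$
as $\eps\to0$. Thus the limit (\ref{inner}) exists, and it is the normalization of
$$
\nu_\PP=\prod_{i=1}^r(2\pi h_i)^{(m-l)/2}\int_{L^r}\B^y_\PP\,dy .
$$
Likewise $\mu^x_L$ is the normalization of
$$
\nu(d\om)=\exp\Big(\int_0^1D(\om(s))\,ds\Big)\,\W^x_L(d\om),
$$
whose mass is at least $e^{-\max|D|}$. Theorem \ref{main} therefore follows from the next proposition.

\subsection{The Limit Density}

\begin{Proposition}\label{final}
We have $\big\|\nu_\PP|_\PP-\nu|_\PP\big\|=O(|\PP|^{1/2})$ uniformly in $x$, and $\nu_\PP\to\nu$ weakly over $C_M[0,1]$ as $|\PP|\to0$.
\end{Proposition}

\begin{Proof}
1. On $L^r$ consider the functions
$$
f=\prod_i\frac{q_{h_i}(y_{i-1},y_i)}{b_{h_i}(y_{i-1})},\qquad g=\prod_ip^L_{h_i}(y_{i-1},y_i),\qquad S=\sum_ih_iD(y_{i-1}).
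$$
Note that $|S|\le\max|D|$. Since $\sum h_i^2\le|\PP|$, Propositions \ref{product} and \ref{onestep}(ii) give
$$
\|f-g\|_{L^1}=O(|\PP|^{1/2}).
$$
Since $\sum h_i^{3/2}\le|\PP|^{1/2}$, Proposition \ref{onestep}(i) shows that the density of $\nu_\PP|_\PP$ is
$$
\prod_iq_{h_i}(y_{i-1},y_i)=f\prod_ib_{h_i}(y_{i-1})=f\,\exp\big(S+O(|\PP|^{1/2})\big).
$$
It thus has $L^1$-distance $O(|\PP|^{1/2})$ from $e^Sg$. If $S$ is regarded as a function of the path, then $e^Sg$ is the density of $(e^S\W^x_L)|_\PP$. Finally, It\^o's formula gives $\E|D(\om(s))-D(\om(s'))|\le C|s-s'|^{1/2}$ under $\W^x_L$, so that
$$
\|e^S\W^x_L-\nu\|\le e^{\max|D|}\;\E\Big|S-\int_0^1D(\om(s))\,ds\Big|=O(|\PP|^{1/2}).
$$
This proves the first assertion.

2. We apply Lemma \ref{compare} with $T=\PP$, $\theta(0)=0$ and $\theta(s)=t_i$ for $t_{i-1}<s\le t_i$. Every path is uniformly continuous, so $\int e_\theta\,d\nu\to0$ by dominated convergence. It remains to show that $\int e_\theta\,d\nu_\PP\to0$.

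If $e_\theta(\om)>\delta$, then for some $i$ the $i$-th piece of $\om$ reaches distance $\delta$ from its endpoint $y_i\in L$. To bound the $\nu_\PP$-measure of this event for a given $i$, integrate over $y_r,\dots,y_1$ in this order. Each $y_j$ with $j\ne i$ contributes a factor of at most $\max b_{h_j}\le e^{Ch_j}$. By Lemma \ref{excursion} with $\eta=t=h_i$, the variable $y_i$ contributes at most $(2\pi)^{(m-l)/2}\vol_L(L)\,C_\delta h_i^2$. Summing over $i$,
$$
\nu_\PP\{e_\theta>\delta\}\le C'_\delta\sum_ih_i^2\le C'_\delta\,|\PP| .
$$
In the same way, the total mass of $\nu_\PP$ is at most $e^C$. Hence $\int e_\theta\,d\nu_\PP\le\delta e^C+2C'_\delta|\PP|$. Let $|\PP|\to0$ and then $\delta\to0$.
\end{Proof}

\section{Conclusion}

The restriction of the heat kernel of $M$ to $L$ factors into its total mass and a Markov kernel. After rescaling, the masses are $\exp(tD+O(t^{3/2}))$, and their product along a partition tends to the weight in (\ref{density}). The Markov kernels are within Hellinger distance $O(t)$ of the heat kernel of $L$, so the chain which they generate is within $O(|\PP|^{1/2})$, in total variation, of Brownian motion on $L$ sampled along $\PP$. The chain thus inherits the regularity of Brownian paths, which is why no tightness criterion is required. The bridges between its steps are controlled by the off-diagonal decay of the heat kernel alone.

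The argument uses transition densities. It does not reprove the general approximation theorem for Feller processes which \cite{SWW} establishes on the way to Theorem \ref{main}.

\end{document}
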